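\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\tnorm}[1]{\norm{#1}_{\mathrm{tr}}}
\newcommand{\dnorm}[1]{\norm{#1}_{\diamond}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\class}[1]{\textup{\textrm{#1}}}
\newcommand{\QCD}{\textup{\textsf{QCD}}}
\newcommand{\ins}[1]{\textup{\textsc{#1}}}
\newcommand{\lh}{\triangleleft}
\newcommand{\rh}{\triangleright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\begin{document}

\title{\bf\Large On the hardness of distinguishing\\ quantum computations of depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}
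\maketitle

\begin{abstract}
Deciding whether two mixed-state quantum circuits are close or far apart in the diamond norm is \class{PSPACE}-complete. This was known for circuits of logarithmic depth, and for constant depth if unbounded fan-out gates are allowed. We prove that the problem is \class{PSPACE}-complete at depth two with gates on at most three qubits, at depth three with gates on at most two qubits, and at depth two on a line with gates of bounded size. It is also \class{PSPACE}-complete for constant-depth nearest-neighbour Clifford$+T$ circuits on a line. In every case the circuits have classical outputs, and are promised to be either perfectly distinguishable or exponentially close. Depth two is optimal: at depth one the problem is in \class{P} for every finite gate set. By contrast with our result, the problem for unitary constant-depth circuits on a line is known to be in \class{P}.
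\end{abstract}

\section{Introduction}

Suppose that one is handed descriptions of two physical processes and asked whether any experiment can tell them apart. Rosgen and Watrous~\cite{RosgenW05} formalized this as the Quantum Circuit Distinguishability problem, in which the processes are mixed-state quantum circuits and their distance is measured in the diamond norm. They proved that separating distance at least $2-\varepsilon$ from distance at most $\varepsilon$ is complete for \class{QIP}, a class later shown to equal \class{PSPACE}~\cite{JainJ+11}.

It is natural to ask how simple the processes can be made before the problem becomes easier. Rosgen~\cite{Rosgen08} showed that it stays complete for circuits of logarithmic depth, even when the yes-instances are perfectly distinguishable. He also showed this for mixed-unitary, degradable and antidegradable channels~\cite{Rosgen09}. His construction has constant depth if a gate may copy one bit to arbitrarily many places at once. To our knowledge, logarithmic depth has remained the best result for gates of bounded size.

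There was reason to expect constant depth to be different. Each output qubit of such a circuit depends on a constant number of input qubits, and for unitary circuits this can be exploited. Estimating the distance between constant-depth unitary circuits to inverse-polynomial precision is \class{QMA}-hard~\cite{JiW09}, but Bravyi, Parham and Tran~\cite{BravyiP+24} approximate it within a constant factor in polynomial time when the qubits lie on a grid. On a line their factor is $2.32$, which is enough to separate distance $2$ from distance $1/2$.

We show that for mixed-state circuits the full hardness is present at depth two. This holds with gates on at most three qubits, and it holds on a line with larger gates of bounded size. With gates on at most two qubits, depth three suffices. The problem is also \class{PSPACE}-complete for constant-depth nearest-neighbour Clifford$+T$ circuits on a line, so that ancillas and discarding alone separate it from the tractable unitary problem. The two circuits we construct have classical outputs and differ only in that one output bit is negated. Their distance is either exactly $2$ or at most $2^{-n^{1-\gamma}}$, where $n$ is their size and $\gamma>0$ is any constant.

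In the other direction, we show that the problem is in \class{P} at depth one, and at any constant depth for one-qubit gates. This settles every combination of constant depth and gate size but one. We have not been able to settle depth two with two-qubit gates.

The reductions of~\cite{RosgenW05,Rosgen08} let one qubit control an entire computation, which is where fan-out or logarithmic depth is needed. Ours start instead from a classical interactive proof, and combine several known ideas. The input is meant to be a superposition over the stages of that proof, in the manner of Kitaev's history states~\cite{KitaevS+02}. Testing that future coins are still in uniform superposition goes back to Watrous~\cite{Watrous03}, and testing a prover's move by letting him perform it goes back to Kitaev and Watrous~\cite{KitaevW00}. Liu~\cite{Liu26} has recently used a different distribution over the rounds of a classical proof to show that $\class{QIP}(2)=\class{PSPACE}$. Our clock on the line is modelled on that of Aharonov, Gottesman, Irani and Kempe~\cite{AharonovG+09}. The tests are combined by conditional disclosure of a secret~\cite{GertnerI+00}, using the sharing scheme of Benaloh and Leichter~\cite{BenalohL88}, made local in the spirit of randomized encodings~\cite{ApplebaumI+06}. Errors are reduced by the parity method of Sahai and Vadhan~\cite{SahaiV03}, which was extended to channels in~\cite{RosgenW05}.

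Section~\ref{sec:prelim} collects the background we need. Section~\ref{sec:problem} defines the problem and treats depth one. Section~\ref{sec:hardness} states and proves the main theorem, and Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Shallow mixed-state circuits}

We use the circuit model of Aharonov, Kitaev and Nisan~\cite{AharonovK+98}. A gate of type $(k,l)$ is an admissible (completely positive and trace-preserving) operation from $k$ qubits to $l$ qubits. Its \emph{width} is $\max\{k,l\}$. Gates come from a finite set fixed in advance. Every wire has one source and one destination, so there is no free fan-out. The \emph{size} of a circuit is its number of gates, and its \emph{depth} is the largest number of gates on a directed path. A circuit has \emph{classical outputs} if its output state is always diagonal in the standard basis.

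We consider two kinds of one-dimensional circuit. A \emph{brickwork circuit of depth two} divides its input into registers $\mathsf X_1,\dots,\mathsf X_m$. Its first layer has, for each $j$, a gate taking $\mathsf X_j$ to a pair of registers $(\mathsf A_j,\mathsf B_j)$. Its second layer has a gate acting on $(\mathsf B_j,\mathsf A_{j+1})$ for each $0\le j\le m$, where $\mathsf B_0$ and $\mathsf A_{m+1}$ are empty. A \emph{Clifford$+T$ circuit on a line} acts on a row of qubits, of which some are inputs and the rest start in $\ket0$. It applies $H$ gates, $T$ gates and controlled-not gates between neighbours, and then discards some qubits.

Giles and Selinger~\cite{GilesS13} proved that every unitary on qubits with entries in $\mathbb Z[1/\sqrt2,\sqrt{-1}]$ can be implemented exactly by $H$, $T$ and controlled-not gates with one ancilla.

\subsection{The diamond norm}

The diamond norm is multiplicative under tensor products, and admissible operations have diamond norm one~\cite{AharonovK+98,KitaevS+02}. If $\Delta$ is a difference of completely positive maps on $\mathcal H$, then by~\cite{RosgenW05}
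\begin{equation}\label{eq:diamond}
\dnorm{\Delta}=\max\tnorm{(\Delta\otimes I)(\proj\psi)},
\end{equation}
where the maximum is over finite-dimensional spaces $\mathcal P$ and unit vectors $\ket\psi\in\mathcal H\otimes\mathcal P$. We think of $\mathcal P$ as the private space of a prover who prepares $\ket\psi$.

A \emph{reflection} is a Hermitian unitary. For Hermitian $Y$, the trace norm $\tnorm Y$ is the maximum of $\tr(WY)$ over reflections $W$.

Call two pairs of operations $(R_0,R_1)$ and $(M_0,M_1)$ \emph{equivalent} if each of $R_i$ and $M_i$ can be obtained from the other by applying to its output an admissible operation that does not depend on $i$. In that case $\dnorm{R_0-R_1}=\dnorm{M_0-M_1}$.

\subsection{Games for polynomial space}

Let $F$ be a Boolean formula in variables $r_1,y_1,\dots,r_k,y_k$. In round $j$ of the game on $F$, the \emph{coin} $r_j$ is drawn uniformly and a player then chooses the \emph{answer} $y_j$. The player wins if $F$ is satisfied. Randomized strategies are mixtures of deterministic ones, so they give no advantage. The following form of $\class{IP}=\class{PSPACE}$ is standard.

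\begin{lemma}\label{lem:game}
For each $L\in\class{PSPACE}$ there is a polynomial-time map from strings $x$ to CNF formulas $F$, with at most three literals in each clause and at most three occurrences of each variable, such that:
\begin{enumerate}
\item if $x\in L$, some strategy $y_j=y_j^*(r_1,\dots,r_j)$ always wins;
\item if $x\notin L$, every strategy wins with probability at most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite{Shamir92,Shen92}, $L$ has an interactive proof with perfect completeness and soundness error $1/2$ in which the verifier's messages are uniformly random bits. Insert dummy coins and answers so that single bits alternate. Have the player append the values of all gates in the verifier's final computation, and check them by clauses. Finally, replace each occurrence of a variable by a new answer variable, and tie these copies to the original by a cycle of implications.
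\end{proof}

\section{The distinguishability problem for shallow circuits}
\label{sec:problem}

The problem of~\cite{RosgenW05} has parameters $0\le b<a\le2$.

\begin{problem}[Quantum Circuit Distinguishability, $\QCD_{a,b}$]\mbox{}\\[1mm]
\begin{tabular}{@{}ll}
\textbf{Input:} & Mixed-state circuits $R_0$ and $R_1$ of the same type.\\
\textbf{Yes:} & $\dnorm{R_0-R_1}\ge a$.\\
\textbf{No:} & $\dnorm{R_0-R_1}\le b$.
\end{tabular}
\end{problem}

For constant $a$ and $b$ the problem is in \class{QIP}~\cite{RosgenW05}, and hence in \class{PSPACE}~\cite{JainJ+11}. We first observe that hardness cannot be expected at depth one.

\begin{theorem}\label{thm:depthone}
For every finite gate set and all constants $0\le b<a\le 2$, the restriction of $\QCD_{a,b}$ to circuits of depth one is in \class{P}.
\end{theorem}

\begin{proof}
Treat bare wires as identity gates. Let $J_i$ be the Choi state of $R_i$, obtained by applying $R_i$ to halves of EPR pairs. Its qubits are labelled by the inputs and outputs of the circuit. It is a tensor product of the Choi states of the gates, and we split these further into factors that are not themselves products. Every factor is maximally mixed on its input labels, so it is the Choi state of an admissible operation. Only finitely many factors can occur, and they can be found and compared using a fixed table.

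Delete each factor that occurs on the same labels in both $J_0$ and $J_1$. By multiplicativity this does not change the distance. Let $U$ be the set of remaining labels. For $u\in U$, let $S_i$ be the set of labels of the factor of $J_i$ containing $u$, and put $D(u)=S_0\cup S_1$.

We claim that $J_0$ and $J_1$ have different marginals on $D(u)$. Otherwise the factor on $S_0$ would be a product across $S_0\cap S_1$ and $S_0\setminus S_1$, forcing $S_0\subseteq S_1$. By symmetry $S_0=S_1$, and the factor would have been deleted. As only finitely many pairs of marginals are possible, their trace distance is at least a constant $\kappa>0$.

Since factors have bounded size, we can greedily choose $\Omega(|U|)$ labels $u$ so that no factor of either state meets two of the sets $D(u)$. Both states are products across the chosen sets. Measuring each set separately and applying Hoeffding's inequality gives $\dnorm{R_0-R_1}\ge 2-4e^{-\Omega(|U|)}$. This exceeds $b$ once $|U|$ exceeds some constant, and then we answer yes. Otherwise the remaining instance is one of finitely many up to relabelling, and we look up the answer.
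\end{proof}

The theorem also covers one-qubit gates at any constant depth, because their bounded compositions form a finite gate set.

\section{PSPACE-hardness of distinguishing shallow circuits}
\label{sec:hardness}

\begin{theorem}\label{thm:main}
There are a finite gate set and a constant $d$ such that, for every $0<\gamma<1$, it is \class{PSPACE}-complete to decide whether
\[
\dnorm{R_0-R_1}=2\qquad\text{or}\qquad \dnorm{R_0-R_1}\le 2^{-n^{1-\gamma}},
\]
where $n$ is the size of $R_0$, for each of the following classes of circuits:
\begin{enumerate}
\item circuits of depth two with gates of width at most three;
\item circuits of depth three with gates of width at most two;
\item brickwork circuits of depth two;
\item Clifford$+T$ circuits on a line, of depth at most $d$.
\end{enumerate}
This remains true when the circuits have classical outputs and $R_1$ is $R_0$ with one output bit negated.
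\end{theorem}

In particular, $\QCD_{a,b}$ is \class{PSPACE}-complete for each of these classes and all constants $0<b<a\le2$.

\subsection{Overview of proof}

Distinguishing $R_0$ from $R_1$ means preparing an input and then guessing the index $i$ from the output. Our circuits treat $i$ as a secret. They run many local tests on the input, and give each test one share of $i$. A test that fails destroys its share. Some tests instead release their share masked by a measurement outcome, which the prover must predict. No gate needs to learn whether all the tests were passed, since the prover does the work of combining the shares.

On a yes-instance of Lemma~\ref{lem:game}, a superposition over the stages of a winning play passes every test, and the prover can make every prediction. On a no-instance he loses with at least inverse-polynomial probability. Spreading the shares over many copies makes his advantage exponentially small, at no cost in depth. The precise statement is as follows.

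\begin{prop}\label{prop:main}
Let $L\in\class{PSPACE}$, and fix one of the four classes in Theorem~\ref{thm:main}. There is a polynomial $S=S(|x|)$, and for each $x$ a transformation $\Delta$, such that:
\begin{enumerate}
\item $\dnorm\Delta=1$ if $x\in L$, and $\dnorm\Delta\le 1-1/S$ if $x\notin L$;
\item from $(x,1^\ell)$ one can compute in polynomial time circuits $R_0,R_1$ in the class, of size at most $\ell S$, with $\dnorm{R_0-R_1}=2\dnorm\Delta^{\ell}$.
\end{enumerate}
The circuits have classical outputs, and $R_1$ is $R_0$ with one output bit negated.
\end{prop}

Section~\ref{sec:narrow} proves this for the first two classes, and Section~\ref{sec:line} for the last two. Both start from the formula $F$ of Lemma~\ref{lem:game}, but they are otherwise independent.

\subsection{Circuits with narrow gates}
\label{sec:narrow}

Add \emph{clock} variables $c_1,\dots,c_k$ to the variables of $F$. The intended meaning of $c_j=1$ is that answer $j$ has been given. We introduce the following sets of literals, called \emph{forbidden patterns}:
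\begin{itemize}
\item for each $j<k$, the set $\{c_j=0,\ c_{j+1}=1\}$;
\item for each clause of $F$, the negations of its literals together with $c_j=1$, where $j$ is the largest index in the clause.
\end{itemize}
For each $j$ we also introduce two \emph{prediction tests}. Each has one or two \emph{targets} and a set of literals called its \emph{trigger}:
\begin{itemize}
\item \emph{coin test} $j$ has target $r_j$ and trigger $\{c_j=0\}$;
\item \emph{step test} $j$ has targets $c_j,y_j$ and trigger $\{c_{j-1}=1,\ c_{j+1}=0\}$, omitting literals whose index is out of range.
\end{itemize}
Every variable is a target of exactly one prediction test, and occurs at most $11$ times in patterns and triggers.

Each variable $u$ is represented by a \emph{block} of qubits. The block has $K=\lceil\log_2 6k\rceil$ \emph{core} qubits, and one \emph{occurrence} qubit for each occurrence of $u$ in a pattern or trigger. The first core qubit of $r_j$ is the \emph{hidden} qubit of coin test $j$, and the first core qubit of $c_j$ is the hidden qubit of step test $j$.

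Every qubit is measured, independently in the $Z$ or $X$ basis with equal probability. A pair $(q,v)$, with $q$ a qubit and $v$ a bit, \emph{fires} if $q$ is measured in the $Z$ basis with outcome $v$. If $q$ is the qubit for an occurrence of the literal $u=v$, then $(q,v)$ \emph{belongs} to the corresponding pattern or trigger. Every other pair $(q,v)$ with $q$ in the block of $u$ is a \emph{claim} that $u=v$. The outcomes are assessed as follows.
\begin{itemize}
\item The \emph{consistency test} for $u$ fails if a claim that $u=0$ and a claim that $u=1$ both fire.
\item The \emph{pattern test} for a forbidden pattern fails if all the pairs belonging to it fire.
\item A prediction test is \emph{active} if all the pairs belonging to its trigger fire, and every qubit in the blocks of its targets is measured in the $X$ basis.
\end{itemize}
The \emph{view} $\omega$ lists all bases and outcomes, except the outcomes of the hidden qubits of active tests. The \emph{sign} $\sigma$ is $0$ if some test fails. Otherwise $\sigma$ is $-1$ raised to the sum of the omitted outcomes, regarded as bits. Define
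\[
\Delta(\rho)=\sum_{\omega}\big(\Pr\nolimits_\rho[\omega,\ \sigma=1]-\Pr\nolimits_\rho[\omega,\ \sigma=-1]\big)\proj\omega .
\]
By~\eqref{eq:diamond}, $\dnorm\Delta$ is the maximum of $\mathbb E[\sigma\hat\sigma]$ for a prover who prepares $\ket\psi$, learns $\omega$, and measures $\mathcal P$ to produce a guess $\hat\sigma=\pm1$.

\begin{lemma}\label{lem:complete}
If $x\in L$ then $\dnorm\Delta=1$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ consist of qubits $\mathsf P_1,\dots,\mathsf P_k$. The prover prepares the normalization of
\[
\sum_{t=0}^k\ \sum_{r\in\{0,1\}^k}\ket{r,\ y=y_1^*\cdots y_t^*0^{k-t},\ c=1^t0^{k-t}}\ \ket r_{\mathcal P},
\]
where every qubit in a block holds the value of its variable. No consistency or pattern test can fail. The prover measures $\mathsf P_j$ in the $X$ basis if coin test $j$ is active, and in the $Z$ basis otherwise. All measurements act on distinct qubits, so we may analyze them in any order.

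The component of the state with $c_j=0$ is fixed by applying $X$ to $\mathsf P_j$ and to the whole block of $r_j$. So if coin test $j$ is active, the outcomes on these qubits have even parity. This determines the hidden outcome.

Suppose that step test $j$ is active. Coin test $j$ is inactive because the block of $c_j$ was measured in the $X$ basis. Earlier coin tests are inactive because $c_{j-1}=1$ was observed. The prover therefore learns $r_1,\dots,r_j$, and hence $y_j^*$. The component with these coins and with $t\in\{j-1,j\}$ is fixed by applying $X$ to the block of $c_j$ and $X^{y_j^*}$ to the block of $y_j$. Again the hidden outcome is determined. Thus the prover can always guess $\sigma$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $x\notin L$ then $\dnorm\Delta\le1-1/\mathrm{poly}(k)$.
\end{lemma}

\begin{proof}
Suppose a prover achieves $\mathbb E[\sigma\hat\sigma]=1-\delta$, where we may assume $\delta<1/16$. Then some test fails with probability at most $\delta$. Call a standard basis string \emph{valid} if no test fails when it is measured entirely in the $Z$ basis. An invalid string is exposed by at most four of its qubits, so invalid strings have total weight at most $16\delta$ in $\ket\psi$.

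Replace $\ket\psi$ by its normalized projection onto the valid strings. This moves it by at most $8\sqrt\delta$ in trace norm. Now no test ever fails, and $\Pr[\hat\sigma\ne\sigma]\le\varepsilon:=5\sqrt\delta$.

In a valid string the core qubits of each block agree, and we call their common bit the value of the variable. An occurrence qubit for the literal $u=v$ holds $v$ whenever $u$ has value $v$, since otherwise two opposite claims would fire. So the values contain no forbidden pattern. In particular $c=1^t0^{k-t}$ for some $t$, and $F(r,y)$ holds if $t=k$. Let $p_t(r,y)$ be the probability of the values $(r,y,1^t0^{k-t})$.

Fix a prediction test, and let $u$ be the variable containing its hidden qubit. Let $w$ range over those assignments to the non-target variables that satisfy the trigger. Let $q_v(w)$ be the probability that these variables have the values $w$ and that $u=v$. We claim that
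\begin{equation}\label{eq:balance}
\sum_w|q_0(w)-q_1(w)|\le\eta:=2\sqrt{\varepsilon/\lambda},\qquad\text{where }\lambda=2^{-2(K+11)}/8 .
\end{equation}

Consider the choices of bases in which the target blocks are measured in $X$, the trigger qubits are measured in $Z$, and every non-target variable has a core qubit measured in $Z$. The last condition has probability at least $1-3k2^{-K}\ge1/2$, so these choices have total probability at least $\lambda$. Fix one of them. No other prediction test can be active.

Measuring the non-target cores reveals their values, together with some independent random bits. When the values are $w$, the remaining unnormalized state has the form
\[
\ket{0^K}\ket{\chi_0}+\ket{1^K}\ket{\chi_1},\qquad \norm{\chi_v}^2=q_v(w),
\]
where the first register is the core of $u$. In this case the trigger pairs are certain to fire, so the test is active.

Measure the core of $u$ in the $X$ basis. The $K-1$ visible outcomes are uniform and independent of the parity $\tau$ of all $K$ outcomes. The remaining vector is $(\ket{\chi_0}+(-1)^\tau\ket{\chi_1})/\sqrt2$, where its squared norm is the probability of $(w,\tau)$. The prover has to guess $\tau$. Even if he is handed this entire vector, the probability that $w$ occurs and he errs is at least
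\[
\tfrac12\Big(q_0(w)+q_1(w)-\tnorm{\ket{\chi_0}\bra{\chi_1}+\ket{\chi_1}\bra{\chi_0}}\Big)\ \ge\ \tfrac12\Big(\sqrt{q_0(w)}-\sqrt{q_1(w)}\Big)^2 .
\]
Hence $\sum_w(\sqrt{q_0(w)}-\sqrt{q_1(w)})^2\le2\varepsilon/\lambda$, and Cauchy--Schwarz gives~\eqref{eq:balance}.

For step test $j$, inequality~\eqref{eq:balance} says that $p_{j-1}$ and $p_j$ are within $\ell_1$ distance $\eta$ once $y_j$ is summed out. So the total mass $m$ of $p_k$ is at least $1/(k+1)-k\eta$. Writing $h=(r_1,y_1,\dots,r_{j-1},y_{j-1})$, it also follows that the marginals of $p_{j-1}$ and $p_k$ on $(h,r_j)$ are within distance $k\eta$. Combining this with~\eqref{eq:balance} for coin test $j$ gives
\[
\sum_h|p_k(h,r_j=0)-p_k(h,r_j=1)|\le(k+1)\eta .
\]

Suppose $m>0$, and let $\pi=p_k/m$. Play the game on $F$ by drawing each $y_j$ from its conditional distribution under $\pi$, given everything that precedes it. Replacing the coins of $\pi$ by uniform coins one at a time shows that the resulting play is within $\ell_1$ distance $k(k+1)\eta/m$ of $\pi$. But $F$ always holds under $\pi$, whereas the play wins with probability at most $1/2$. Therefore $m\le k(k+1)\eta$, which is also true if $m=0$.

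The two bounds on $m$ give $\eta\ge1/(k(k+1)(k+2))$. As $1/\lambda=O(k^2)$, we conclude that $\delta\ge1/\mathrm{poly}(k)$.
\end{proof}

It remains to construct the circuits.

\begin{lemma}\label{lem:narrow}
For this $\Delta$, part 2 of Proposition~\ref{prop:main} holds for the first two classes.
\end{lemma}

\begin{proof}
Take $\ell$ disjoint copies of the qubits and tests, and define $\omega$ and $\sigma$ for all of them together. Let $M_i$ output $\omega$ and one further bit. This bit is $i$ if $\sigma=1$, is $1-i$ if $\sigma=-1$, and is uniform if $\sigma=0$. Then
\[
M_0-M_1=\Delta^{\otimes\ell}\otimes(\proj0-\proj1),
\]
which has norm $2\dnorm\Delta^\ell$. We build an equivalent pair in three steps.

\medskip\noindent\emph{Splitting the measurement.}
Apply the isometry $\ket z\mapsto\ket{zz}$ to each input qubit $q$, and send the two outputs to two \emph{ports}, named $(q,0)$ and $(q,1)$. Put $E_v=\proj{1-v}+2^{-1/2}\proj v$. Port $(q,v)$ performs the measurement with operators
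\[
\tfrac12\proj v,\qquad E_v\proj+E_v,\qquad E_v\proj-E_v,
\]
whose outcomes we call ``fire'', $0$ and $1$.

Let us compute the joint measurement on $q$. The two ports never both fire. If port $v$ fires and the other has a given outcome, the measurement operator is $\frac14\proj v$. Since $(E_0\otimes E_1)\ket{zz}=2^{-1/2}\ket{zz}$, outcomes $\beta_0,\beta_1$ have operator $\frac14H\proj{\beta_0\oplus\beta_1}H$. So the two ports together measure $q$ in a random basis. In the $Z$ case, the port of the outcome fires and the other produces a random bit. In the $X$ case, they produce two random bits whose parity is the outcome.

Each port also receives two bits $g$ and $h$, and consists of two gates of width two. The first gate takes the qubit and $g$. It outputs $(f,o)=(1,g)$ on firing, and $(f,o)=(0,\beta)$ on outcome $\beta$. As an exception, port $(q,0)$ of a hidden qubit $q$ outputs $(0,\beta\oplus g)$ on outcome $\beta$. The second gate maps $(f,h)$ to $(f,(1-f)h)$. Call the input $g$ \emph{open} if the port fires, and the input $h$ \emph{open} if it does not. Open inputs are revealed in the output.

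\medskip\noindent\emph{Sharing the secret.}
Form a monotone formula $G$, with binary nodes, whose leaves are the inputs $g$ and $h$ of the ports. It is the AND, over all tests, of the following subformulas:
\begin{itemize}
\item for the consistency test of $u$, the OR over $v\in\{0,1\}$ of the AND of the leaves $h$ of all claims that $u=v$;
\item for a pattern test, the OR of the leaves $h$ of its pairs;
\item for a prediction test, the OR of the leaves $h$ of its trigger pairs and the leaves $g$ of all ports in its target blocks.
\end{itemize}
Every leaf is used exactly once. If open leaves count as true, then a subformula is false exactly when its test fails or is active.

Give each node $\nu$ a share $s_\nu$ as in~\cite{BenalohL88}. The root gets $i$. An OR node passes its share to both children, and an AND node gives its children two random bits whose parity is its share. By induction, the open leaves below a true node determine its share, and those below a false node are distributed independently of it. Let $M_i'$ be the operation that feeds the shares of the leaves to the ports.

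We check that $(M_0',M_1')$ is equivalent to $(M_0,M_1)$. For each test $e$, let $s_e'$ be its share, plus its hidden outcome modulo $2$ if it is an active prediction test. Conditioned on all the measurement outcomes, the bits $s_e'$ are uniform subject to their parity being $i$ plus the sum of the omitted outcomes.

In one direction, the bits $f$ reveal the bases, the $Z$ outcomes, and which tests fail or are active. When a qubit is measured in $X$, the parity of its two bits $o$ is its outcome, plus the share of its test if it is a hidden qubit. For an inactive test that share is revealed by an open leaf. So the output of $M_i'$ determines $\omega$, and determines all the $s_e'$ if no test fails. From this we obtain the output of $M_i$.

In the other direction, the output of $M_i'$ can be sampled from $\omega$ and the bits $s_e'$. For an active test no leaf is open, and the two bits $o$ of its hidden qubit are uniform subject to having parity $s_e'$. For every other test $s_e'$ is the share itself. Given the output of $M_i$, we choose the $s_e'$ uniformly with parity equal to its last bit. This is the correct distribution if no test fails. If some test $e$ fails, the sampled output does not depend on $s_e'$, so the parity is immaterial.

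\medskip\noindent\emph{Making the sharing local.}
We now define $R_i$. For each node $\nu$ of $G$, a gate of type $(0,2)$ produces two copies of a fresh uniform bit $\xi_\nu$. One copy goes to a gate for $\nu$, or to the appropriate port if $\nu$ is a leaf. The other goes to the gate for the parent of $\nu$, except that at the root it is output as $\xi_\nu\oplus i$. Let $\nu$ have children $\nu',\nu''$. If $\nu$ is an AND node, its gate outputs $\xi_\nu\oplus\xi_{\nu'}\oplus\xi_{\nu''}$. If it is an OR node, its gate outputs $\xi_\nu\oplus\xi_{\nu'}$ and $\xi_\nu\oplus\xi_{\nu''}$. Call these outputs, together with the one at the root, the \emph{public bits}.

Define offsets $d_\nu$ from the public bits, starting with $d_\nu=\xi_\nu\oplus i$ at the root:
\begin{align*}
\text{AND:}\quad& d_{\nu'}=0, && d_{\nu''}=d_\nu\oplus(\xi_\nu\oplus\xi_{\nu'}\oplus\xi_{\nu''}),\\
\text{OR:}\quad& d_{\nu'}=d_\nu\oplus(\xi_\nu\oplus\xi_{\nu'}), && d_{\nu''}=d_\nu\oplus(\xi_\nu\oplus\xi_{\nu''}).
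\end{align*}
Then $s_\nu=\xi_\nu\oplus d_\nu$ is a valid sharing of $i$. The map from $\xi$ to the pair (public bits, sharing) is injective, because $\xi=s\oplus d$. If $G$ has $A$ AND nodes and $O$ OR nodes, there are $1+2A+2O$ bits $\xi_\nu$, there are $1+A+2O$ public bits, and a sharing has $A$ free bits. So the map is a bijection. It follows that $s$ is a uniformly random sharing of $i$, and that the public bits are uniform and independent of it.

The outputs of the ports in $R_i$ differ from those in $M_i'$ by offsets determined by the public bits and the bits $f$. Hence $(R_0,R_1)$ is equivalent to $(M_0',M_1')$.

The first layer of $R_i$ consists of the copying isometries and the gates of type $(0,2)$. The second consists of the ports and node gates, which have width three, and the possible negation at the root. Each port and each node gate is a composition of two gates of width two. Only finitely many kinds of gate are used, all outputs are classical, and the size is $O(\ell k\log 6k)$.
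\end{proof}

\subsection{Circuits on a line}
\label{sec:line}

On a line the tests must involve only neighbouring qubits. We therefore turn the game into a program, and have a moving head execute it.

A \emph{program} acts on $m\ge3$ data qubits and is a list $g_1,\dots,g_M$ of instructions of the following kinds:
\begin{itemize}
\item a Hadamard, not, swap, controlled-not or Toffoli gate on the first one, two or three qubits;
\item \ins{shift}, which swaps qubits $h$ and $h+1$ for $h=1,\dots,m-1$ in turn;
\item \ins{call}, which applies a reflection of the prover's choice to qubit $1$ and $\mathcal P$;
\item \ins{assert}, which leaves the current state $\ket\chi$ unchanged, but costs $\norm{\Pi\chi}^2$, where $\Pi=\proj1$ acts on qubit $1$.
\end{itemize}
A \emph{run} is specified by a space $\mathcal P$, an initial unit vector on the data and $\mathcal P$, and one reflection for each \ins{call}. Its cost is the sum of the costs of its assertions. Swaps and shifts generate any permutation of the qubits in polynomially many steps, so instructions can be aimed at any qubits.

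\begin{lemma}\label{lem:program}
From $x$ one can compute in polynomial time a program, beginning with $m$ assertions, that has a run of cost $0$ if $x\in L$, and whose runs all cost at least $1/9$ if $x\notin L$.
\end{lemma}

\begin{proof}
Use one qubit for each variable of $F$, together with work qubits. After $m$ assertions as padding, assert each qubit. Then, for $j=1,\dots,k$, apply a Hadamard gate to $r_j$, a controlled-not from $r_j$ to $y_j$, and a \ins{call} on $y_j$. Finally compute $\neg F$ into a work qubit by not and Toffoli gates, and assert it.

Suppose $x\in L$. Let $\mathcal P$ be spanned by the binary strings of length at most $k$. Start from $\ket{0^m}$ and the empty string. Let the $j$th reflection exchange $\ket{r_j}\ket{r_1\cdots r_{j-1}}$ with $\ket{y_j^*}\ket{r_1\cdots r_j}$, for all coins, and fix the other basis vectors. This run has cost $0$.

Suppose $x\notin L$, and first consider a run whose data start in $\ket{0^m}$. After call $j$, the qubits $r_j$ and $y_j$ take part only in classical reversible gates and the final assertion. We may therefore measure them immediately after that call. Each $r_j$ is then uniform given the earlier outcomes, so the run is a randomized strategy and the final assertion costs at least $1/2$.

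In a general run of cost $C\le1$, the component of the initial vector orthogonal to $\ket{0^m}\otimes\mathcal P$ has norm at most $\sqrt C$. The triangle inequality at the final assertion gives $\sqrt{(1-C)/2}\le2\sqrt C$. Hence $C\ge1/9$.
\end{proof}

Take sites $1,\dots,M+1$, and put data qubit $h$ at site $h$. Every site also holds a clock symbol, encoded in a fixed number of qubits. The symbols are $0$, $\#$, and three symbols $g,\lh_g,\rh_g$ for each kind of instruction $g$. We call $\lh_g$ and $\rh_g$ heads. The \emph{legal} clock strings are
\[
0^{h-1}\,{\lh_g}\,g^{j-h}\,\#^{M+1-j}\qquad\text{and}\qquad 0^{h-1}\,{\rh_g}\,g^{j-h}\,\#^{M+1-j},
\]
for $1\le h\le j\le M$ and $g=g_j$. Order them by increasing $j$. For each $j$, first list the strings with $\lh_g$ for $h=j,\dots,1$, and then those with $\rh_g$ for $h=1,\dots,j$. Call the resulting sequence $\theta_1,\dots,\theta_T$.

Legality is a local property. Site $1$ must hold $0$ or a head, and the last site must hold $\#$. Writing $\circ_g$ for either head, each adjacent pair must be one of
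\[
00,\quad 0\,{\circ_g},\quad {\circ_g}\,g,\quad gg,\quad {\circ_g}\,\#,\quad g\#,\quad \#\#,
\]
where ${\circ_g}\,\#$ and $g\#$ are allowed at sites $(j,j+1)$ only if $g=g_j$.

Consecutive legal strings are related by the following rules, each with an action on the data.
\begin{center}
\begin{tabular}{lll}
Rule & Sites & Action\\\hline
$0\,{\lh_g}\to{\lh_g}\,g$ & $h,h+1$ & identity\\
${\lh_g}\to{\rh_g}$ & $1$ & $g$, if $g$ is a gate or a \ins{call}; otherwise identity\\
${\rh_g}\,g\to0\,{\rh_g}$ & $h,h+1$ & swap $h,h+1$, if $g=\ins{shift}$ and $h<m$; otherwise identity\\
${\rh_{g_j}}\,\#\#\to0\,{\lh_{g_{j+1}}}\,\#$ & $j,j+1,j+2$ & identity
\end{tabular}
\end{center}
By inspection, whenever a rule applies to a legal string it produces the next one, and whenever it applies backwards it produces the previous one. Each consecutive pair is related by exactly one rule. Performing the actions in order executes the program; the initial padding ensures that each \ins{shift} sweeps over all the data.

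The \emph{tests} are the following projections, each acting on at most three consecutive sites:
\begin{itemize}
\item the diagonal projections expressing the local conditions for legality;
\item for each placement of a rule $u\to u'$ other than ${\lh_{\ins{call}}}\to{\rh_{\ins{call}}}$, with action $U$ (which is a reflection), the projection
\[
I-\tfrac12\big(\proj u+\proj{u'}\big)+\tfrac12\big(\ket{u'}\bra u+\ket u\bra{u'}\big)\otimes U;
\]
\item the projection $I-\proj{\lh_{\ins{assert}}}\otimes\Pi$ at site $1$.
\end{itemize}
Let $P_1,\dots,P_J$ be the tests in any order, and put $A=P_J\cdots P_1$.

The \emph{readout} measures the clock in the standard basis, except that at site $1$ the vectors $\ket{\lh_{\ins{call}}}$ and $\ket{\rh_{\ins{call}}}$ are replaced by their normalized sum and difference. The \emph{sign} is $-1$ if the difference is observed, and $+1$ otherwise. The \emph{view} $\omega$ is the outcome, with the sum and the difference reported by the same symbol.

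Let $O_\omega$ be the signed sum of the measurement operators with view $\omega$. Thus $O_\omega$ is either the projection onto one clock string, or has the form $\big(\ket{\rh_{\ins{call}}}\bra{\lh_{\ins{call}}}+\ket{\lh_{\ins{call}}}\bra{\rh_{\ins{call}}}\big)\otimes\proj w$. Define
\[
\Gamma(\rho)=\sum_\omega\proj\omega\otimes\tr'\big(O_\omega A\rho A^\dagger\big),
\]
where $\tr'$ traces out everything except data qubit $1$.

\begin{lemma}\label{lem:gamma}
If $x\in L$ then $\dnorm\Gamma=1$. If $x\notin L$ then $\dnorm\Gamma\le1-1/(1+J^2+32JT^4)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:diamond}, $\dnorm\Gamma$ is the maximum of $\bra\phi O\ket\phi$, where $\ket\phi=A\ket\psi$ for a unit vector $\ket\psi$, where $O=\sum_\omega O_\omega\otimes W_\omega$, and where each $W_\omega$ is a reflection on data qubit $1$ and $\mathcal P$. Note that $\norm O\le1$. Different calls have different views, so the $W_\omega$ specify an arbitrary reflection for each call. Let $U_t$ be the action from $\theta_t$ to $\theta_{t+1}$, using these reflections for the calls.

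If $x\in L$, take a run of cost $0$, with states $\ket{\chi_{t+1}}=U_t\ket{\chi_t}$. Let $W_\omega=I$ for the views not associated with calls. Then $T^{-1/2}\sum_t\ket{\theta_t}\ket{\chi_t}$ is fixed by every test and by $O$, so the maximum is $1$.

Now let $x\notin L$ and $\bra\phi O\ket\phi=1-\delta$, so that $\norm\phi^2\ge1-\delta$. Put $\psi_0=\psi$ and $\psi_l=P_l\psi_{l-1}$. Then $\sum_l\norm{\psi_l-\psi_{l-1}}^2=1-\norm\phi^2\le\delta$. Since $P_l$ fixes $\psi_l$,
\begin{equation}\label{eq:tests}
\norm{(I-P_l)\phi}^2\le\norm{\phi-\psi_l}^2\le J\delta\qquad\text{for every }l.
\end{equation}

Let $\Lambda$ be the projection onto the legal strings, and write $\Lambda\ket\phi=\sum_t\ket{\theta_t}\ket{\phi_t}$. Applying~\eqref{eq:tests} to the legality tests gives $\norm{\Lambda\phi}^2\ge1-\delta-J^2\delta$. The rules preserve legality in both directions, so $\Lambda$ commutes with $O$ and with every test. Therefore
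\[
1-\delta=\bra\phi O\ket\phi\le\norm\phi^2-\sum_{t\text{ a call}}\norm{\phi_{t+1}-U_t\phi_t}^2 ,
\]
and~\eqref{eq:tests} also holds for $\Lambda\phi$. For the test $P$ of a rule, $\norm{(I-P)\Lambda\phi}^2$ is half the sum of $\norm{\phi_{t+1}-U_t\phi_t}^2$ over the steps $t$ that use it. So, with $\eta=\sqrt{2J\delta}$, we have $\norm{\phi_{t+1}-U_t\phi_t}\le\eta$ for every $t$. Likewise $\norm{\Pi\phi_t}\le\eta$ whenever $\theta_t$ begins with $\lh_{\ins{assert}}$.

Let $\chi_t=U_{t-1}\cdots U_1\phi_1$. This is a run, scaled by $\norm{\phi_1}$, and $\norm{\phi_t-\chi_t}\le(t-1)\eta$. At each assertion $\norm{\Pi\chi_t}\le T\eta$, so Lemma~\ref{lem:program} gives $\norm{\phi_1}^2/9\le T^3\eta^2$. Hence $\norm{\phi_t}\le4T^{3/2}\eta$ for every $t$, and
\[
1-\delta-J^2\delta\le\norm{\Lambda\phi}^2\le16T^4\eta^2=32JT^4\delta .\qedhere
\]
\end{proof}

To make the output classical, add one more input qubit at site $1$. Let $\Delta$ be $\Gamma$ followed by a Bell measurement of this qubit and data qubit $1$. This cannot increase the diamond norm. It does not decrease it either, because a prover who supplies half of an EPR pair recovers data qubit $1$ by teleportation. So $\dnorm\Delta=\dnorm\Gamma$. We include the Bell measurement in the readout from now on.

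\begin{lemma}\label{lem:line}
For this $\Delta$, with a suitable order of the tests, part 2 of Proposition~\ref{prop:main} holds for the last two classes.
\end{lemma}

\begin{proof}
Pad the system with empty sites to a multiple of four, place $\ell$ copies of it in a row, and divide the row into cells $1,\dots,N$ of four sites each. Let $\mathsf A_j$ and $\mathsf B_j$ contain the first two and the last two sites of cell $j$. Every test lies within a cell or within a pair $(\mathsf B_j,\mathsf A_{j+1})$.

The first-layer gate for cell $j$ performs the measurement $\{P,I-P\}$ for each test $P$ within the cell, in a fixed order. It sets $e_j=0$ if every outcome is $P$, and chooses $e_j$ uniformly otherwise. It then draws a uniform bit $\xi_j$, adds a wire carrying $\xi_j$ to $\mathsf A_j$, and adds a wire carrying $\xi_j\oplus e_j$ to $\mathsf B_j$.

Second-layer gate $j$ measures the remaining tests on its sites, and obtains a bit $e_j'$ in the same way. It then performs the readout on its sites, flipping $e_j'$ if it observes the sign $-1$, and discards the unused data. It outputs its part of the view, any Bell outcome, and the parity $z_j$ of $e_j'$ with the extra bits it received. In $R_1$, the bit $z_0$ is negated.

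Conditioned on all the measurement outcomes and on the bits $e_j,e_j'$, the string $z_0\cdots z_N$ in $R_i$ is uniform subject to having parity $i\oplus e$, where $e$ is the parity of all the $e_j$ and $e_j'$. The conditional expectation of $(-1)^e$ is zero if any test has outcome $I-P$, and is otherwise the product of the signs. Writing $\mu_v$ for the uniform state on strings of parity $v$, we obtain
\[
R_0-R_1=\Delta^{\otimes\ell}\otimes(\mu_0-\mu_1),
\]
which has norm $2\dnorm\Delta^\ell$. The clock alphabet is fixed, so these brickwork circuits use a fixed finite set of gates.

Each gate in this set can be performed by adding a bounded number of ancillas, applying a unitary with entries in $\mathbb Z[1/\sqrt2]$, and discarding qubits. Indeed, a test is measured by the unitary $P\otimes I+(I-P)\otimes X$, the changes of basis in the readout have such entries, and the rest consists of fair coins and classical logic. By~\cite{GilesS13}, each gate has an exact Clifford$+T$ circuit of constant size. Place its ancillas beside its sites, and route its operations by neighbouring swaps, each made of three controlled-not gates. The result is a Clifford$+T$ circuit on a line whose depth is bounded by an absolute constant.
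\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemmas~\ref{lem:complete}--\ref{lem:narrow} prove Proposition~\ref{prop:main} for the first two classes, and Lemmas~\ref{lem:gamma} and~\ref{lem:line} prove it for the last two. Apply the proposition with $\ell=(4S^2)^{\lceil1/\gamma\rceil}$, which is polynomial in $|x|$.

If $x\in L$ then $\dnorm{R_0-R_1}=2$. Suppose $x\notin L$. The size of $R_0$ is $n\le\ell S$, and $\ell/S\ge4S\ell^{1-\gamma}\ge1+n^{1-\gamma}$. Hence
\[
\dnorm{R_0-R_1}\le2(1-1/S)^\ell\le2^{1-\ell/S}\le2^{-n^{1-\gamma}} .
\]
This proves \class{PSPACE}-hardness under Karp reductions. The problem is a special case of $\QCD_{2,1/2}$, so it is in \class{PSPACE}.\qed

\section{Conclusion}
\label{sec:conclusion}

Theorems~\ref{thm:depthone} and~\ref{thm:main} locate the depth at which distinguishing mixed-state circuits becomes hard. For any finite gate set the problem is in \class{P} at depth one. For a suitable finite gate set it is \class{PSPACE}-complete at depth two, with either three-qubit gates or a one-dimensional layout. Several questions remain.
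\begin{itemize}
\item What is the complexity at depth two with gates of width two? This is the only pair of constant depth and width that our results leave open. Such a circuit decomposes into paths and cycles of gates joined by single qubits, and neither of our constructions fits through such narrow connections.
\item What is the least depth at which the problem is \class{PSPACE}-hard for nearest-neighbour Clifford$+T$ circuits on a line? We have made no attempt to optimize the constant $d$.
\item Our reductions rely on exact gates. Does the problem for constant-depth circuits remain hard if every wire suffers a small constant amount of depolarizing noise?
\end{itemize}

\end{document}
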